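\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\SG}{\mathbb{S}}

\begin{document}

\title{Proper proximality via medians in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Kunnawalkam Elayavalli proved that a countable group is properly proximal if it acts non-elementarily on a tree and the stabilizers of any two distinct edges have finite intersection. We give a self-contained proof of about a page. An invariant state on the small at infinity boundary assigns a mass to each half-tree, and the median of these masses is an invariant set of at most two vertices or ends. No boundary dynamics, double duals or acylindrical hyperbolicity are needed. The same tools give short proofs of their classification of properly proximal wreath products and graph products.
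\end{abstract}

\maketitle

\section{Introduction and statements of main results}

This paper gives an elementary proof that certain groups acting on trees are \emph{properly proximal}. Boutonnet, Ioana and Peterson \cite{BIP21} introduced this property as a source of rigidity for von Neumann algebras. They showed, for instance, that the von Neumann algebra of an infinite properly proximal group has no weakly compact Cartan subalgebra.

Our main subject is the following theorem of Ding and Kunnawalkam Elayavalli. Throughout, groups are countable.

\begin{thm}[Theorem 1.2 in \cite{DKE24}]\label{trees}
Let $G$ act on a tree $T$, and assume that:
\begin{enumerate}
\item the action on $\Delta T=V(T)\sqcup\partial T$ is non-elementary, that is, it preserves no set of one or two points;
\item $\Stab(e)\cap\Stab(f)$ is finite whenever $e$ and $f$ are distinct edges.
\end{enumerate}
Then $G$ is properly proximal.
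\end{thm}

Our proof starts from the definition by invariant states and invokes no other theorem. For amalgamated free products it needs only one pair of edges, and gives the following form of \cite[Corollary 1.3]{DKE24}.

\begin{prop}\label{amalgams}
Let $G=G_1*_HG_2$ with $[G_1:H]\geq3$ and $[G_2:H]\geq2$. If $H\cap gHg^{-1}$ is finite for some $g\in G$, then $G$ is properly proximal.
\end{prop}

\begin{remark}
We know of two earlier proofs of Theorem \ref{trees}. The original one establishes north-south dynamics on $\Delta T$ relative to the edge stabilizers. It deduces relative proper proximality, and then removes the word ``relative'' by a computation in the double dual of $\ell^\infty(G)/c_0(G)$.

The second, which also gives Proposition \ref{amalgams}, combines two general theorems. Minasyan and Osin \cite[Theorem 2.1]{MO15} show that these groups are acylindrically hyperbolic. Osin, Toyosawa and Yang \cite[Theorem 1.4]{OTY26} recently proved that all countable acylindrically hyperbolic groups are properly proximal. They build a paradoxical decomposition from two hyperbolically embedded cyclic subgroups, using the existence theorem and the polygon estimates of \cite{DGO17}. Their result is much more general than Theorem \ref{trees}.
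\end{remark}

\begin{remark}
The closest work to ours is \cite{OTY26}, with which we share one step. Lemma \ref{separation} is a classical fact of coarse geometry \cite[Lemma 2.2]{DKU98}, and it is applied to proper proximality in \cite[Lemma 2.4]{OTY26}. We reprove it in a few lines. Our contribution is to replace all of the geometry by a count involving two edges (Lemma \ref{two edges}), after which one only has to take a median. In particular, we construct no hyperbolic element. Taking the median of a measure on a tree is an old device; see for example \cite{Ada90}.
\end{remark}

The other two main results of \cite{DKE24} also have short proofs with these tools. Neither is used for Theorem \ref{trees}. The first concerns wreath products.

\begin{thm}[Theorem 1.7 in \cite{DKE24}]\label{wreath}
For $G$ non-trivial and $H$ infinite, proper proximality of $G\wr H$ is equivalent to non-amenability of $H$.
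\end{thm}

The second concerns graph products. It is stated in \cite{DKE24} as a recursion whose steps remove components of the complement graph with one or two vertices. We state it in closed form.

\begin{thm}[Theorem 1.8 in \cite{DKE24}]\label{graph}
Let $\Gamma$ be a finite simple graph with non-trivial vertex groups $G_v$. The graph product $\Gamma(G)$ is properly proximal exactly when both of the following hold:
\begin{enumerate}
\item $G_v$ is properly proximal for each vertex $v$ adjacent to all the others;
\item no component of the complement graph $\Gamma^c$ consists of two vertices whose groups both have order two.
\end{enumerate}
\end{thm}

\section{Preliminaries}

\subsection{Graph products of groups}
This subsection is needed only for Theorem \ref{graph}. Let $V$ be the vertex set of $\Gamma$. The group $\Gamma(G)$ is obtained from the free product of the $G_v$ by making the groups at adjacent vertices commute. For $S\subset V$, the subgroup $G_S$ generated by the $G_v$ with $v\in S$ is the graph product over the subgraph induced on $S$. Killing the other vertex groups retracts $\Gamma(G)$ onto $G_S$. If $L$ is the set of neighbours of a vertex $v$, the presentation gives
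\begin{equation}\label{splitting}
\Gamma(G)=G_{V\setminus\{v\}}*_{G_L}(G_L\times G_v).
\end{equation}

A \emph{letter of type $v$} is a non-trivial element of $G_v$. A word is \emph{reduced} if any two of its letters of the same type $v$ are separated by a letter whose type is a neighbour of $v$ in $\Gamma^c$. Green's normal form theorem \cite[Theorem 3.9]{Gre90} says that each element is represented by a reduced word, which is unique up to repeatedly swapping consecutive letters whose types are adjacent in $\Gamma$.

\subsection{Proper proximality}
Put
\[
\SG(G)=\{u\in\ell^\infty(G)\mid \lim_{g\to\infty}\big(u(gt)-u(g)\big)=0\text{ for all }t\in G\}.
\]
This is a unital $C^*$-algebra, preserved by the left translations $(\lambda_su)(g)=u(s^{-1}g)$. Its quotient by $c_0(G)$ is the algebra $(\ell^\infty(G)/c_0(G))^{G_r}$ of right invariant elements. By a \emph{boundary mean} we mean a left invariant state on $\SG(G)$ that vanishes on $c_0(G)$. Among the equivalent definitions used in \cite{BIP21} and \cite{DKE24}, we take the following.

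\begin{defn}[Theorem 4.3(iii) in \cite{BIP21}]
A group is \emph{properly proximal} if it has no boundary mean.
\end{defn}

Thus finite groups are properly proximal, and infinite amenable groups are not.

On each group we fix an integer-valued length function $|\cdot|$ with finite balls. For example, give the $n$-th element of the group weight $n$ and take the weighted word length. Then $d(g,h)=|g^{-1}h|$ is a left invariant metric.

\subsection{Groups acting on trees}
Trees are simplicial and need not be locally finite. Edges are unoriented, and inversions are allowed. We write $\partial T$ for the set of ends. The topology of $\Delta T$ plays no role.

Deleting an edge $e$ leaves two components. Their vertex sets are the \emph{sides} of $e$, and a \emph{half-tree} is a side of some edge. For distinct edges $e$ and $f$, let $W(e,f)$ be the side of $e$ containing the endpoints of $f$. Then $W(e,f)\cup W(f,e)=V(T)$, and a path from a vertex outside $W(e,f)$ to a vertex outside $W(f,e)$ crosses both $e$ and $f$.

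\section{Proofs of main theorems}

\subsection{Proofs of Theorem \ref{trees} and Proposition \ref{amalgams}}
We use a boundary mean to give each half-tree a mass. The hypothesis on stabilizers shows that, of two half-trees facing each other, one has mass at least $1/2$. The half-trees of mass at least $1/2$ then single out one or two points of $\Delta T$.

\begin{lem}[\cite{DKU98}, \cite{OTY26}]\label{separation}
Let $A,B\subset G$ be disjoint, and suppose that $\{g\in A\mid gt\in B\}$ is finite for each $t\in G$. Then some $u\in\SG(G)$ with $0\leq u\leq1$ equals $0$ on $A$ and $1$ on $B$.
\end{lem}

\begin{proof}
If $A$ or $B$ is empty, take $u$ constant. Otherwise put
\[
\alpha=d(\cdot,A),\qquad \beta=d(\cdot,B),\qquad u=\frac{\alpha}{\alpha+\beta}.
\]
If $\alpha(g)+\beta(g)\leq R$, then $g$ is within $R$ of some $a\in A$ such that $at\in B$ for some $|t|\leq R$. There are finitely many such $a$, so $\alpha+\beta\to\infty$. Since $\alpha$ and $\beta$ are $1$-Lipschitz,
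\[
|u(gt)-u(g)|\leq\frac{|t|}{\alpha(g)+\beta(g)}\longrightarrow0\qquad(g\to\infty).\qedhere
\]
\end{proof}

Now let $G$ act on a tree $T$, fix a vertex $o$, and suppose that $\varphi$ is a boundary mean. The \emph{mass} of a half-tree $W$ is
\[
m(W)=\sup\{\varphi(u)\mid u\in\SG(G),\ 0\leq u\leq1,\ u(g)=0\text{ whenever }go\notin W\}.
\]
Mass is $G$-invariant and increases with $W$. Functions with disjoint supports and values in $[0,1]$ have sum at most $1$, so
\begin{equation}\label{three}
m(W_1)+m(W_2)+m(W_3)\leq1\quad\text{for pairwise disjoint }W_1,W_2,W_3.
\end{equation}

\begin{lem}\label{two edges}
If $e\neq f$ are edges and $\Stab(e)\cap\Stab(f)$ is finite, then
\[
m(W(e,f))+m(W(f,e))\geq1.
\]
\end{lem}

\begin{proof}
The sets $A=\{g\mid go\notin W(e,f)\}$ and $B=\{g\mid go\notin W(f,e)\}$ are disjoint. Fix $t\in G$. If $g\in A$ and $gt\in B$, the geodesic $[go,gto]$ crosses $e$ and $f$, so $g^{-1}e$ and $g^{-1}f$ are edges of $[o,to]$. This leaves finitely many choices for the pair $(g^{-1}e,g^{-1}f)$, and each choice confines $g$ to one coset of the finite group $\Stab(e)\cap\Stab(f)$. Hence Lemma \ref{separation} applies. The resulting function $u$ vanishes on $A$, and $1-u$ vanishes on $B$. The two masses are therefore at least $\varphi(u)$ and $\varphi(1-u)$.
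\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Suppose that $G$ has a boundary mean, and call a half-tree \emph{heavy} if its mass is at least $1/2$. In each of the following cases we find an invariant set of one or two points in $\Delta T$, contrary to (1).

\textbf{Case 1:} \emph{some edge has no heavy side.} By (2) and Lemma \ref{two edges}, there is only one such edge. Its endpoints form an invariant set.

\textbf{Case 2:} \emph{some edge has two heavy sides.} Let $T'$ be the smallest subtree containing all such edges. If a vertex had degree at least three in $T'$, three of the branches at that vertex would each contain a heavy half-tree, contradicting \eqref{three}. So $T'$ is a segment, a ray or a line. Its two extremities form an invariant set.

\textbf{Case 3:} \emph{every edge has exactly one heavy side.} Direct each edge towards its heavy side. At most one edge leaves any vertex $v$. Indeed, if $e$ and $f$ both did, the side of $e$ containing $v$ would contain the heavy side of $f$, and $e$ would have two heavy sides. So each vertex starts a unique maximal directed path. The paths starting at adjacent vertices differ only by an initial edge. Hence all of them lead to the same vertex or end, which $G$ fixes.
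\end{proof}

\begin{proof}[Proof of Proposition \ref{amalgams}]
The Bass--Serre tree \cite{Ser80} has edge set $G/H$, and its vertices have two types, of degrees $[G_1:H]$ and $[G_2:H]$. There are two orbits of half-trees. The branches at a vertex of the first type give three disjoint half-trees in one orbit. Since $[G_2:H]\geq2$, each of these contains a half-tree in the other orbit. Given a boundary mean, \eqref{three} therefore shows that every half-tree has mass at most $1/3$.

We may assume $g\notin H$, since otherwise $H$ is finite and any $g$ will do. Lemma \ref{two edges}, applied to the edges $H$ and $gH$, now gives $2/3\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{wreath}}
As in \cite{DKE24}, we average over the support of a lamp configuration with weights due to Ozawa \cite[Section 15.3]{BO08}. We need equivariance only under $H$, which allows simpler weights. A cutoff from Lemma \ref{separation} takes the place of the double dual.

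\begin{proof}[Proof of Theorem \ref{wreath}]
Write $K=G\wr H=N\rtimes H$, where $N=\bigoplus_HG$ and $(hyh^{-1})(p)=y(h^{-1}p)$. Fix $a\in N$ with support $\{1\}$.

Suppose that $H$ is amenable. We follow the usual proof that $K$ is inner amenable (compare \cite{DTW21}). Put $a_h=hah^{-1}$, and let $\varphi(u)$ be the value of a left invariant mean of $H$ on $h\mapsto u(a_h)$. This state on $\SG(K)$ vanishes on $c_0(K)$ because $H$ is infinite. It is $H$-invariant because $sa_h=a_{sh}s$ for $s\in H$. It is $N$-invariant because each $y\in N$ commutes with all but finitely many $a_h$. So $\varphi$ is a boundary mean.

Conversely, let $\varphi$ be a boundary mean of $K$. We construct an invariant mean on $H$. For $h\in H$ and $y\in N$ put
\[
\zeta(hy)=\sum_{p\in\supp y}\big(|p|+|y(p)|\big)\delta_{hp}\in\ell^1(H),\qquad \ell(y)=\|\zeta(hy)\|_1.
\]
The map $\zeta$ is $H$-equivariant and vanishes exactly on $H$. As $y\to\infty$ in $N$ we have $\ell(y)\to\infty$. We also have $|\supp y|/\ell(y)\to0$, since $|\supp y|\leq|\{p\in H\mid |p|\leq R\}|+\ell(y)/R$ for every $R>0$.

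Right multiplication by $t\in H$ replaces $|p|$ by $|t^{-1}p|$ in the formula for $\zeta$. Right multiplication by $z\in N$ affects only the terms with $p\in\supp z$, each by at most $|p|+|z(p)|$. Hence
\begin{equation}\label{slow}
\|\zeta(hy\,tz)-\zeta(hy)\|_1\leq|t|\,|\supp y|+\ell(z)=o(\ell(y))
\end{equation}
as $y\to\infty$, uniformly in $h$. For $F\in\ell^\infty(H)$, define $\Phi_F\in\ell^\infty(K)$ by $\Phi_F(x)=\langle F,\zeta(x)\rangle/\|\zeta(x)\|_1$ for $x\notin H$, and $\Phi_F=0$ on $H$. The map $F\mapsto\Phi_F$ is linear, positive and $H$-equivariant.

Let $\mathcal C=\{\chi\in\SG(K)\mid 0\leq\chi\leq1,\ \chi|_H=0\}$. We claim that $\chi\Phi_F\in\SG(K)$ for $\chi\in\mathcal C$. Since $\chi\in\SG(K)$, it suffices to show that, for each $k\in K$,
\[
\chi(x)\,|\Phi_F(xk)-\Phi_F(x)|\longrightarrow0\qquad(x\to\infty).
\]
Given $\varepsilon>0$, the second factor is less than $\varepsilon$ outside finitely many cosets $Hy$, by \eqref{slow}. On each of those cosets, $\chi(hy)=\chi(hy)-\chi(h)\to0$ as $h\to\infty$. This proves the claim.

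The set $\mathcal C$ is $H$-invariant and closed under maxima, so it is directed. For $F\geq0$ the net $(\varphi(\chi\Phi_F))_{\chi\in\mathcal C}$ is bounded and increasing. Thus
\[
\psi(F)=\lim_{\chi\in\mathcal C}\varphi(\chi\Phi_F)
\]
defines a positive $H$-invariant functional on $\ell^\infty(H)$, and $\psi(1)=\sup_{\chi\in\mathcal C}\varphi(\chi)$.

It remains to see that $\psi(1)>0$. For $z\in N$ and $t\in H$, the condition $hzt\in aH$ with $h\in H$ means $hzh^{-1}=a$. Comparing supports, this holds for at most one $h$. Lemma \ref{separation} gives $u\in\SG(K)$ with $0\leq u\leq1$, equal to $0$ on $H$ and to $1$ on $aH$. Both $u$ and $\lambda_{a^{-1}}(1-u)$ lie in $\mathcal C$, and their values under $\varphi$ add up to $1$. So $\psi(1)\geq1/2$, and $H$ is amenable.
\end{proof}

\subsection{Proof of Theorem \ref{graph}}
We reduce to the case where $\Gamma^c$ is connected, and there apply Proposition \ref{amalgams} to a single splitting \eqref{splitting}. These splittings are used in the same way in \cite{MO15} to prove acylindrical hyperbolicity.

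\begin{lem}[\cite{BIP21}, \cite{DKE24}]\label{products}
The group $G_1\times G_2$ is properly proximal if and only if $G_1$ and $G_2$ are.
\end{lem}

\begin{proof}
The ``if'' direction is \cite[Proposition 4.10]{BIP21}. For the other, let $\varphi$ be a boundary mean of $G_1$, say. The state $u\mapsto\varphi(u|_{G_1})$ on $\SG(G_1\times G_2)$ is $G_1$-invariant and vanishes on $c_0(G_1\times G_2)$. It is also $G_2$-invariant, because for $s\in G_2$ we have $u(sg)-u(g)=u(gs)-u(g)\to0$ as $g\to\infty$ in $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
The group $\Gamma(G)$ is the direct product of the groups $G_S$, where $S$ runs over the components of $\Gamma^c$. The one-vertex components are the vertices in condition (1). A two-vertex component gives a free product. This is the amenable group $\mathbb Z/2*\mathbb Z/2$ if both factors have order two, and is otherwise properly proximal by Proposition \ref{amalgams}. By Lemma \ref{products}, it remains to show that $\Gamma(G)$ is properly proximal when $\Gamma^c$ is connected and has at least three vertices.

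Choose a vertex $v$ with two neighbours $p,q$ in $\Gamma^c$, and consider \eqref{splitting}. The retraction onto $G_{\{p,q\}}$ kills $G_L$, so $[G_{V\setminus\{v\}}:G_L]\geq3$. The other index is $|G_v|\geq2$. Take a walk $v=v_0,v_1,\dots,v_n=v$ in $\Gamma^c$ visiting every vertex, and a word $w=w_0\cdots w_n$ with $w_i$ of type $v_i$. By Proposition \ref{amalgams}, it suffices to prove that $G_L\cap wG_Lw^{-1}=\{1\}$.

Suppose that $h'w=wh$, where $h,h'$ are reduced words in $G_L$ and $h'$ is non-empty. If $v_i\in L$, then $0<i<n$, and both $v_{i-1}$ and $v_{i+1}$ are neighbours of $v_i$ in $\Gamma^c$. Hence the words $h'w$ and $wh$ are reduced. The first begins with a letter of some type $r\in L$. In the second, the first letter of type $r$ is some $w_i$ with $i>0$, and no letter of type $r$ can be swapped past $w_{i-1}$. So the two words are not related by swaps, contradicting the normal form theorem.
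\end{proof}

\begin{thebibliography}{DKU98}

\bibitem[Ada90]{Ada90}
S. Adams, \emph{Trees and amenable equivalence relations}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 1--14.

\bibitem[BIP21]{BIP21}
R. Boutonnet, A. Ioana, and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 445--482.

\bibitem[BO08]{BO08}
N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol.~88, American Mathematical Society, 2008.

\bibitem[DGO17]{DGO17}
F. Dahmani, V. Guirardel, and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem[DKE24]{DKE24}
C. Ding and S. Kunnawalkam Elayavalli, \emph{Proper proximality among various families of groups}, Groups Geom. Dyn. \textbf{18} (2024), doi:10.4171/GGD/778. Numbering follows arXiv:2107.02917.

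\bibitem[DKU98]{DKU98}
A. N. Dranishnikov, J. Keesling, and V. V. Uspenskij, \emph{On the Higson corona of uniformly contractible spaces}, Topology \textbf{37} (1998), 791--803.

\bibitem[DTW21]{DTW21}
B. Duchesne, R. Tucker-Drob, and P. Wesolek, \emph{CAT(0) cube complexes and inner amenability}, Groups Geom. Dyn. \textbf{15} (2021), 371--411.

\bibitem[Gre90]{Gre90}
E. R. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem[MO15]{MO15}
A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem[OTY26]{OTY26}
D. Osin, K. Toyosawa, and Z. Yang, \emph{A paradoxical route from hyperbolic geometry to proper proximality}, arXiv:2609.21896, 2026.

\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\end{thebibliography}

\end{document}
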